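\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A shortcut along the gamma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short and elementary proof of the local and integrated De
  Bruijn identities of Arras and Swan for the gamma-$(\alpha,\lambda)$
  distribution. Jensen's inequality shows that the relative score
  along the smart path is bounded, and Gibbs' inequality then reduces
  the differentiation of the entropy to that of a Poisson series. No
  special function, Fokker--Planck equation or Dirichlet form is
  needed. The original theorems assume $\alpha\geq 1/2$ and a moment
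  of order $\alpha+4$. The present proof covers every $\alpha>0$ and
  requires only a first moment, without which the entropy is infinite.
\end{abstract}

\section{Introduction}

A standard measure of the discrepancy between a probability measure
$\mathbb{P}$ and a target $\mathbb{Q}$ is the relative entropy
\begin{align*}
D(\mathbb{P}\|\mathbb{Q})=\int\log\Big(\frac{d\mathbb{P}}{d\mathbb{Q}}\Big)\,d\mathbb{P}\in[0,+\infty],
\end{align*}
with the value $+\infty$ if $\mathbb{P}$ is not absolutely continuous
with respect to $\mathbb{Q}$. We shall identify random variables and
densities with their laws in this notation. When $\mathbb{Q}$ is
Gaussian, De Bruijn's identity (\cite{Stam}) expresses the relative
entropy as the integral of a Fisher information along a path joining
$\mathbb{Q}$ to $\mathbb{P}$. The formal computation is immediate: one
differentiates under the integral sign and integrates by parts. The
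work lies in justifying these two operations. This was done by Barron
(\cite{Barron}) under a second moment assumption; see \cite{EGK} and
the references therein for recent results without moments.

Arras and Swan (\cite{AS}) obtained the analogous identity for the
gamma target
\begin{align*}
\forall u>0,\quad \gamma_{\alpha,\lambda}(u)=\frac{\lambda^{\alpha}}{\Gamma(\alpha)}u^{\alpha-1}e^{-\lambda u}.
\end{align*}
To a positive random variable $X$, which need not have a density, they
attach a \emph{smart path} $(X_\tau)_{0<\tau<1}$ running from
$\gamma_{\alpha,\lambda}$ to $X$ (Definition \ref{def-path} below).
For a random variable $Y$ with a positive differentiable density $f_Y$
on $(0,+\infty)$, the standardized Fisher information is
\begin{align*}
J_{st,\gamma}(Y)=\E\bigg[Y\bigg(\frac{f_Y'(Y)}{f_Y(Y)}-\frac{\alpha-1}{Y}+\lambda\bigg)^2\bigg].
\end{align*}
Their main result, made up of the two theorems of \cite[Section 4]{AS},
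states that if $\alpha\geq1/2$ and $\E[X^{\alpha+4}]<+\infty$, then
\begin{align}\label{eq-local}
\forall\tau\in(0,1),\quad \frac{d}{d\tau}D(X_\tau\|\gamma_{\alpha,\lambda})=\frac{1}{\lambda\tau}J_{st,\gamma}(X_\tau),
\end{align}
and that, if in addition $\E[X]=\alpha/\lambda$, then
\begin{align}\label{eq-integrated}
D(X\|\gamma_{\alpha,\lambda})=\int_0^1\frac{1}{\lambda\tau}J_{st,\gamma}(X_\tau)\,d\tau.
\end{align}
Their proof justifies the formal computation step by step. It relies on
differential identities and pointwise estimates for three integrals of
Bessel functions, a moment formula involving Kummer's function, a
separate bound on the Fisher information, and a Tauberian theorem for
one of the boundary terms. A rescaled form of the identity appears in
\cite{AS2}.

The other established approach is through semigroups and Dirichlet
forms. It gives \eqref{eq-local} for initial densities in the domain of
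the form (\cite[Proposition 5.2.2]{BGL}), and truncation arguments
yield dissipation identities or inequalities, in integrated form, for
wider classes of densities (see \cite{AGS} and, recently,
\cite{FCWD}). To reach the theorem of \cite{AS} in this way, one must
first identify the smart path with the semigroup of the closed form,
then treat singular initial laws, and finally pass from almost every
$\tau$ to every $\tau$. The proof given here is direct and needs none
of this theory.

\subsection{Overview of the results}

We prove \eqref{eq-local} and \eqref{eq-integrated} for all
$\alpha,\lambda>0$ and all $X\geq0$ with $\E[X]<+\infty$ (Theorems
\ref{theo-local} and \ref{theo-integrated}). Let $\ell_\tau$ be the
logarithm of the density of $X_\tau$ with respect to
$\gamma_{\alpha,\lambda}$. The argument has three steps.
\begin{enumerate}
\item The relative score $\ell_\tau'$ is bounded (Proposition
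  \ref{prop-score}). This is the only estimate on the density that we
  need.
\item For a \emph{fixed} function $\phi$ with bounded derivative,
  $\E[\phi(X_\tau)]$ is a Poisson series, which can be differentiated
  term by term (Proposition \ref{prop-derivative}).
\item By Gibbs' inequality, $\sigma\mapsto\E[\ell_\sigma(X_\tau)]$ is
  maximal at $\sigma=\tau$, where it equals the relative entropy. The
  function $\ell_\tau$ may therefore be frozen when the entropy is
  differentiated, and step 1 allows us to use it as $\phi$ in step 2.
\end{enumerate}
In particular, the density is never differentiated in $\tau$ nor twice
in space, and there is no boundary term to analyse.

The ingredients have the following antecedents. The Poisson mixture
representation of the path, and the expression of the score as a
conditional mean of the Poisson variable, are in \cite[Sections 2 and
3]{AS}; see \cite{MP} for a systematic use of the Poisson and gamma
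kernels. Step 1 is a gamma counterpart of the linear bound of Polyanskiy
and Wu (\cite{PW}) on the score of a Gaussian convolution, and the
control of a posterior mean by Jensen's inequality is familiar from
empirical Bayes theory (see \cite{JZ}). Step 3 is the classical envelope
argument (\cite{Danskin,MS}). The limit $\tau\to1$ is taken as in
\cite{AS}, following \cite{CS}. Our contribution is the bound of step 1
and the observation that, combined with step 3, it replaces all the
analysis described above.

\subsection{Structure of the paper}

Section \ref{sec-path} constructs the whole smart path on one
probability space. Section \ref{sec-score} contains steps 1 and 2, and
Section \ref{sec-DeBruijn} contains the proofs of the two identities. No
result of \cite{AS} is used.

\section{The gamma interpolation}\label{sec-path}

Let $\alpha,\lambda>0$ and let $X\geq0$ satisfy $\E[X]<+\infty$. For
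$\tau\in[0,1)$, we write $s=s(\tau)=\tau/(1-\tau)$.

\begin{defi}[The gamma smart path]\label{def-path}
  Let $N$ be a Poisson process of rate $1$, let $G$ have density
  $\gamma_{\alpha,1}$, and let $\xi_1,\xi_2,\dots$ be standard
  exponential variables, all independent and independent of $X$. Put
  $S_k=G+\xi_1+\dots+\xi_k$ and
  \begin{align*}
  \forall\tau\in[0,1),\quad K_\tau=N(\lambda sX),\qquad X_\tau=\frac{1-\tau}{\lambda}\,S_{K_\tau}.
  \end{align*}
\end{defi}
\noindent
Given $X$, the variable $K_\tau$ is Poisson with mean $\lambda sX$.
Given $K_\tau=k$, the variable $X_\tau$ has density
$\gamma_{\alpha+k,\lambda/(1-\tau)}$. Thus $X_\tau$ has the law
specified in \cite[Definition 1]{AS}.

Replacing $(X,X_\tau,\lambda)$ by $(\lambda X,\lambda X_\tau,1)$ leaves
the relative entropies unchanged and divides $J_{st,\gamma}(X_\tau)$ by
$\lambda$. \emph{We therefore take $\lambda=1$ in Sections
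\ref{sec-path} and \ref{sec-score} and in all proofs}, and write
$\gamma=\gamma_{\alpha,1}$. Note that $\E[K_\tau]=s\E[X]$ and
$\E[X_\tau]=(1-\tau)\alpha+\tau\E[X]$.

\begin{lem}\label{lem-path}
\begin{enumerate}
\item[(i)] For each $\tau_0\in[0,1)$, we have
  $(K_\tau,X_\tau)\to(K_{\tau_0},X_{\tau_0})$ almost surely as
  $\tau\to\tau_0$. For each $b<1$, the variable
  $\sup_{\tau\leq b}(K_\tau+X_\tau)$ is integrable.
\item[(ii)] $X_\tau\to X$ in law as $\tau\to1$. If $X$ has law $\gamma$,
  then so does $X_\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Almost surely, $N$ does not jump at the independent time $s(\tau_0)X$.
The supremum is at most $K_b+S_{K_b}$, whose mean is
$\alpha+2s(b)\E[X]$. This proves (i). Conditioning on $K_\tau$ and then
on $X$, we get
\begin{align*}
\forall\mu>0,\quad \E\big[e^{-\mu X_\tau}\big]=\frac{1}{(1+\mu(1-\tau))^{\alpha}}\,\E\bigg[\exp\bigg(-\frac{\mu\tau X}{1+\mu(1-\tau)}\bigg)\bigg].
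\end{align*}
The right-hand side tends to $\E[e^{-\mu X}]$ as $\tau\to1$, and it
equals $(1+\mu)^{-\alpha}$ if $X$ has law $\gamma$. This proves (ii).
\end{proof}

\section{The score along the gamma smart path}\label{sec-score}

Let $p_k(\tau)=\PP(K_\tau=k)$ and
$(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$, with $(\alpha)_0=1$.
Writing $v=u/(1-\tau)$, the joint density of $(K_\tau,X_\tau)$ at
$(k,u)$ is
\begin{align}\label{eq-joint}
p_k(\tau)\,\gamma_{\alpha+k,1/(1-\tau)}(u)=\gamma(u)\,\frac{e^{-su}}{(1-\tau)^{\alpha}}\;p_k(\tau)\frac{v^k}{(\alpha)_k}.
\end{align}
Summing over $k$ shows that $X_\tau$ has density $e^{\ell_\tau}\gamma$,
where
\begin{align}\label{eq-ell}
\ell_\tau(u)=-\alpha\log(1-\tau)-su+\log F_\tau(v),\qquad F_\tau(v)=\sum_{k\geq0}p_k(\tau)\frac{v^k}{(\alpha)_k}.
\end{align}
In particular, $\ell_0=0$ and
\begin{align*}
D(X_\tau\|\gamma)=\E[\ell_\tau(X_\tau)],\qquad J_{st,\gamma}(X_\tau)=\E\big[X_\tau\,\ell_\tau'(X_\tau)^2\big].
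\end{align*}

\begin{prop}\label{prop-score}
  The functions $\ell_\tau(u)$ and $\ell_\tau'(u)$ are continuous in
  $(\tau,u)\in[0,1)\times[0,+\infty)$, and
  \begin{align}\label{eq-score}
  \forall u>0,\quad u\,\ell_\tau'(u)=\E[K_\tau\mid X_\tau=u]-su.
  \end{align}
  Moreover, for each $b<1$, the function $\ell_\tau'(u)$ is bounded on
  $[0,b]\times[0,+\infty)$.
\end{prop}
\begin{proof}
Let $\tau\leq b$, $a=\min(\alpha,1)$ and $c=1/(a\,p_0(b))$. We have
$(\alpha)_k\geq a^kk!$ and $p_0(\tau)=\E[e^{-sX}]\geq p_0(b)>0$. For
$k\geq1$, it follows that $p_k(\tau)/p_0(\tau)\leq p_0(b)^{-k}$, so
\begin{align}\label{eq-F}
\forall k\geq0,\ \ \frac{p_k(\tau)}{(\alpha)_k}\leq p_0(\tau)\frac{c^k}{k!},\qquad\text{and hence}\qquad p_0(\tau)\leq F_\tau(v)\leq p_0(\tau)e^{cv}.
\end{align}
The series for $F_\tau(v)$ and $F_\tau'(v)$ thus converge locally
uniformly in $(\tau,v)$. Each $p_k$ is continuous by Lemma
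\ref{lem-path}(i), which gives the first assertion.

By \eqref{eq-joint}, the conditional law of $K_\tau$ given $X_\tau=u$
has weights proportional to $p_k(\tau)v^k/(\alpha)_k$. Its mean is
$vF_\tau'(v)/F_\tau(v)$, and \eqref{eq-score} follows from
\eqref{eq-ell}. Finally, by Jensen's inequality and \eqref{eq-F},
\begin{align*}
0\leq\E[K_\tau\mid X_\tau=u]\leq\log\E\big[e^{K_\tau}\mid X_\tau=u\big]=\log\frac{F_\tau(ev)}{F_\tau(v)}\leq cev.
\end{align*}
Therefore $-b/(1-b)\leq\ell_\tau'(u)\leq ce/(1-b)$.
\end{proof}
\noindent
The quantity $K_\tau-sX_\tau$, whose conditional mean appears in
\eqref{eq-score}, also governs the evolution in $\tau$.

\begin{prop}\label{prop-derivative}
  Let $\phi\in\mathcal{C}^1([0,+\infty))$ have a bounded derivative.
  Then $\tau\mapsto\E[\phi(X_\tau)]$ is differentiable on $(0,1)$ and
  \begin{align}\label{eq-derivative}
  \tau\frac{d}{d\tau}\E[\phi(X_\tau)]=\E\big[(K_\tau-sX_\tau)\,\phi'(X_\tau)\big].
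  \end{align}
\end{prop}
\begin{proof}
Suppose first that $X=x$ is constant. Then
$\E[\phi(X_\tau)]=\sum_{k\geq0}p_km_k$, where $p_k=e^{-sx}(sx)^k/k!$
and $m_k=\E[\phi((1-\tau)S_k)]$. Differentiating in $\tau$, we find
\begin{align*}
\tau p_k'=\frac{kp_k-(k+1)p_{k+1}}{1-\tau},\qquad \tau m_k'=-s\,\E\big[(1-\tau)S_k\,\phi'((1-\tau)S_k)\big].
\end{align*}
Since $m_k$ and $m_k'$ are $O(1+k)$ uniformly in $\tau$, and
$p_k\leq(sx)^k/k!$, the series may be differentiated term by term. The
identity $\E[h(\xi_k)]-h(0)=\E[h'(\xi_k)]$ for a standard exponential
variable, applied to $h(t)=\phi((1-\tau)(S_{k-1}+t))$ with $S_{k-1}$
fixed, gives
\begin{align*}
\forall k\geq1,\quad m_k-m_{k-1}=(1-\tau)\,\E\big[\phi'((1-\tau)S_k)\big].
\end{align*}
Consequently,
\begin{align*}
\sum_{k\geq0}\tau p_k'm_k&=\sum_{k\geq1}kp_k\,\frac{m_k-m_{k-1}}{1-\tau}=\E[K_\tau\phi'(X_\tau)],\\
\sum_{k\geq0}\tau p_km_k'&=-s\,\E[X_\tau\phi'(X_\tau)].
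\end{align*}
Adding these proves \eqref{eq-derivative} for $X=x$. In that case its
right-hand side is at most $\|\phi'\|_\infty(\alpha+2sx)$ in absolute
value. As $\E[X]<+\infty$, dominated convergence allows us to integrate
the identity in $x$ against the law of $X$.
\end{proof}

\section{The De Bruijn identities}\label{sec-DeBruijn}

\begin{theo}\label{theo-local}
  Let $\alpha,\lambda>0$ and let $X\geq0$ satisfy $\E[X]<+\infty$. Then
  $\tau\mapsto D(X_\tau\|\gamma_{\alpha,\lambda})$ is finite and
  continuously differentiable on $(0,1)$, and
  \begin{align*}
  \frac{d}{d\tau}D(X_\tau\|\gamma_{\alpha,\lambda})=\frac{1}{\lambda\tau}J_{st,\gamma}(X_\tau).
  \end{align*}
\end{theo}

\begin{rem}
  The moment assumption cannot be weakened. Take $\lambda=1$ and let
  $Y$ have density $f\gamma$. Integrating Young's inequality
  $f(u)u/2\leq f(u)\log f(u)-f(u)+e^{u/2}$ against $\gamma$ gives
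  $\E[Y]/2\leq D(Y\|\gamma)-1+2^{\alpha}$. If $\E[X]=+\infty$, then
  $\E[X_\tau]=+\infty$, so $D(X_\tau\|\gamma)=+\infty$ for every
  $\tau\in(0,1)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo-local}]
Put $H(\tau,\sigma)=\E[\ell_\sigma(X_\tau)]$, which is finite because
$\ell_\sigma$ is Lipschitz, and put
$\Delta(\tau)=H(\tau,\tau)=D(X_\tau\|\gamma)$. By Proposition
\ref{prop-score}, we may take $\phi=\ell_\sigma$ in Proposition
\ref{prop-derivative}. This yields
\begin{align*}
B(\tau,\sigma):=\frac{\partial H}{\partial\tau}(\tau,\sigma)=\frac1\tau\,\E\big[(K_\tau-s(\tau)X_\tau)\,\ell_\sigma'(X_\tau)\big].
\end{align*}
The function $B$ is continuous on $(0,1)^2$, by Lemma
\ref{lem-path}(i), Proposition \ref{prop-score} and dominated
convergence.

Gibbs' inequality reads
$\Delta(\tau)-H(\tau,\sigma)=D(X_\tau\|X_\sigma)\geq0$. Using it also
with $\tau$ and $\sigma$ exchanged, we obtain
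\begin{align*}
H(\tau,\sigma)-H(\sigma,\sigma)\leq\Delta(\tau)-\Delta(\sigma)\leq H(\tau,\tau)-H(\sigma,\tau).
\end{align*}
By the mean value theorem, the outer terms equal
$(\tau-\sigma)B(\theta_1,\sigma)$ and $(\tau-\sigma)B(\theta_2,\tau)$
for some $\theta_1,\theta_2$ between $\sigma$ and $\tau$. Dividing by
$\tau-\sigma$ and letting $\sigma\to\tau$ gives
$\Delta'(\tau)=B(\tau,\tau)$, which is continuous. Conditioning on
$X_\tau$ and using \eqref{eq-score}, we conclude that
\begin{equation*}
\Delta'(\tau)=\frac1\tau\,\E\big[X_\tau\,\ell_\tau'(X_\tau)^2\big]=\frac1\tau J_{st,\gamma}(X_\tau).\qedhere
\end{equation*}
\end{proof}
\noindent
For the integrated identity we use two textbook properties of relative
entropy, valid for probability measures on a Polish space (see
\cite[Chapters 2 and 4]{PWbook}). The first is \emph{lower
semicontinuity}: if $\mathbb{P}_n\to\mathbb{P}$ weakly, then
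$D(\mathbb{P}\|\mathbb{Q})\leq\liminf_nD(\mathbb{P}_n\|\mathbb{Q})$.
The second is the \emph{data processing inequality}:
$D(\mathbb{P}M\|\mathbb{Q}M)\leq D(\mathbb{P}\|\mathbb{Q})$ for every
Markov kernel $M$.

\begin{theo}\label{theo-integrated}
  Under the assumptions of Theorem \ref{theo-local}, we have, in
  $[0,+\infty]$,
  \begin{align*}
  D(X\|\gamma_{\alpha,\lambda})=\int_0^1\frac{1}{\lambda\tau}J_{st,\gamma}(X_\tau)\,d\tau.
  \end{align*}
\end{theo}
\begin{proof}
The integrand is non-negative. By Theorem \ref{theo-local} and monotone
convergence, the integral equals $\Delta(1^-)-\Delta(0^+)$.

By Proposition \ref{prop-score}, there is a constant $C$ such that
$|\ell_\tau(u)|\leq C(1+u)$ for $\tau\leq1/2$ and $u\geq0$. The joint
continuity of $\ell_\tau(u)$, Lemma \ref{lem-path}(i) and dominated
convergence then give $\Delta(0^+)=\E[\ell_0(X_0)]=0$.

By Lemma \ref{lem-path}(ii), the Markov kernel sending $X$ to $X_\tau$
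preserves $\gamma$, so $\Delta(\tau)\leq D(X\|\gamma)$ by the data
processing inequality. By the same lemma and lower semicontinuity,
$D(X\|\gamma)\leq\Delta(1^-)$. Hence $\Delta(1^-)=D(X\|\gamma)$.
\end{proof}

\end{document}
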